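\documentclass{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Cops and robbers on induced-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every graph $H$, connected $n$-vertex graphs excluding $H$ as an induced minor have cop number $n^{o(1)}$. The best previous bound was $O(\sqrt{n\log n})$. We deduce this from a separator theorem: such a graph can be split into components of at most half its order by deleting the closed neighbourhoods of $n^{o(1)}$ successive shortest paths.
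\end{abstract}

\section{Introduction}

In the game of cops and robbers \cite{NW,Quilliot,AF}, a team of cops and then a robber are placed on vertices of a finite connected graph $G$. The two sides then take turns, the cops first. In a turn, each member of the side either stays put or moves along an edge. The cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $c(G)$ is the least number of cops who can force a win.

A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. We call $G$ \emph{$H$-free}, \emph{$H$-minor-free} or \emph{$H$-induced-minor-free} if it does not contain $H$ as an induced subgraph, a minor or an induced minor, respectively. Logarithms written $\log$ are in base $2$.

Two general theorems bound the cop number in terms of an excluded graph.

\begin{theorem}\cite{Andreae}\label{andreae}
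For every graph $H$, connected $H$-minor-free graphs have bounded cop number.
\end{theorem}

\begin{theorem}\cite{JKT}\label{jkt}
Connected $H$-free graphs have bounded cop number if and only if $H$ is a disjoint union of paths.
\end{theorem}

The best bound in Theorem \ref{jkt} is known for some small $H$. Turcotte \cite{Turcotte} showed that two cops suffice for $H=2K_2$, and Chudnovsky, Norin, Seymour and Turcotte \cite{CNST} extended this to $H=P_5$. In another direction, string graphs (intersection graphs of curves in the plane) have cop number at most $15$ \cite{GGJKK}, and in fact at most $13$ \cite{DG}.

Each of these cop-bounded classes excludes an induced minor. This is clear for minor-free graphs. A graph contains a disjoint union of paths as an induced minor exactly when it contains it as an induced subgraph. String graphs exclude the $1$-subdivision of $K_5$. One would therefore like a single theorem explaining all three. Filtser, Karol, Le and Lehner proposed the following, for the variant of the game in which the cops only need to become adjacent to the robber. Write $c_1(G)\le c(G)$ for the cop number of that variant.

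\begin{conjecture}\cite{FKLL}\label{conj}
For every graph $H$, the parameter $c_1$ is bounded on connected $H$-induced-minor-free graphs.
\end{conjecture}

To our knowledge, the best bound for general $H$ has been $c(G)=O(\sqrt{n\log n})$, where $n=|V(G)|$. It is proved in \cite{FKLL}, even for cops who move one at a time. For comparison, Meyniel's conjecture predicts $c(G)=O(\sqrt n)$ for \emph{all} connected graphs, and Erde \cite{Erde} proved $c(G)=O(n^{3/4}\log n)$. Our main result shows that excluding any induced minor brings the cop number below every positive power of $n$.

\begin{theorem}\label{main}
For every graph $H$ there is a constant $C$ such that every connected $H$-induced-minor-free graph $G$ with $n\ge4$ vertices satisfies
\[c(G)\le 2^{C\sqrt{\log n\,\log\log n}}.\]
\end{theorem}

This proves Conjecture \ref{conj} up to a factor $n^{o(1)}$, and does so for the ordinary game. We do not obtain a constant bound, so the conjecture itself remains open.

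Theorem \ref{main} follows from a separator theorem. A \emph{blockade}, defined precisely in Section \ref{sec:blockades}, is a sequence of paths whose closed neighbourhoods are deleted one after another. Each path must be a shortest path in one of the graphs obtained before it.

\begin{theorem}\label{separator}
For every graph $H$ there is a constant $C$ with the following property. Let $G$ be an $H$-induced-minor-free graph with at most $n$ vertices, where $n\ge 4$, and let $\mu$ be a probability measure on $V(G)$. Then $G$ has a blockade of at most $2^{C\sqrt{\log n\,\log\log n}}$ paths such that every remaining component has measure at most $1/2$.
\end{theorem}

This is an analogue for induced minors of the theorem of Abraham and Gavoille \cite{AG} that minor-free graphs have balanced separators made of boundedly many successive shortest paths. Their proof uses the graph minor structure theorem, and no such tool is available here. The closest earlier result is the separator made of $O(\sqrt{n\log n})$ stars in \cite{FKLL}. Planar grids need $\Omega(\sqrt n)$ stars, so long paths cannot be avoided in Theorem \ref{separator}.

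Andreae's strategy builds a model of $H$ out of guarded shortest paths. The decomposition in \cite{FKLL} adapts this to induced minors but, as its authors explain, the paths do not remain shortest and so cannot easily be guarded. We argue differently, by induction on a distance scale. In Section \ref{sec:finding} we find a separator at a given scale, consisting of a few shortest paths and fewer than $|V(H)|$ balls of much smaller radius. In Section \ref{sec:removing} we use the smaller scale to get rid of the balls. The cops' strategy is given in Section \ref{sec:strategy}.

Some ingredients are borrowed. Building an induced minor from randomly sampled paths, as in Lemma \ref{cover}, follows Korhonen and Lokshtanov \cite{KL}. That method was used to find separators covered by balls in \cite{BLPP}. Lemma \ref{compress} is in the spirit of Andreae's argument, and the doubling of weights in Proposition \ref{recursion} is the standard reweighting technique (see \cite{Clarkson}).

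\section{Blockades}\label{sec:blockades}

Let $G$ be a graph. We identify a path with its vertex set, and write $N[X]$ for the closed neighbourhood of $X\subseteq V(G)$. Two sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise.

Let $D$ be an induced subgraph of $G$. We write $d_D$ for its distance function, and $D-Z$ for the subgraph induced by $V(D)\setminus Z$. An \emph{$r$-ball} of $D$ is a set $B_D(x,r)=\{v\in V(D):d_D(x,v)\le r\}$ with $x\in V(D)$. We put $B_D(X,r)=\bigcup_{x\in X}B_D(x,r)$. A \emph{geodesic} of $D$ is a shortest path of $D$ between its ends, possibly a single vertex. We will often use that distances cannot decrease when vertices are deleted.

\begin{definition}
A sequence of paths $P_1,\dots,P_\ell$ is a \emph{blockade} of $G$ if, setting $G_0=G$ and $G_i=G_{i-1}-N[P_i]$, each $P_i$ is a geodesic of one of $G_0,\dots,G_{i-1}$. The graphs $G_0,\dots,G_\ell$ are its \emph{stages}, and $G_\ell$ is its \emph{residual graph}.
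\end{definition}

Thus a blockade can be \emph{extended} by any geodesic of any of its stages, or by any blockade of its residual graph.

From now on we fix a graph $H$ with vertex set $\{1,\dots,h\}$, where we may assume $h\ge2$. A \emph{pair} is a two-element subset $ij$ of this set, and $m=\binom h2$ is the number of pairs. We also fix $n\ge4$, put $\lambda=\lceil\log n\rceil+1$, and let $\mathcal G$ be the class of $H$-induced-minor-free graphs with at most $n$ vertices. All constants implicit in $O(\cdot)$ depend only on $H$.

\begin{definition}
For an integer $\Delta\ge0$, let $f(\Delta)$ be the least integer with the following property. For every $G\in\mathcal G$ and every probability measure $\mu$ on $V(G)$, there is a blockade of at most $f(\Delta)$ paths whose residual graph has no $\Delta$-ball of measure greater than $1/2$.
\end{definition}

The function $f$ is non-decreasing and $f(0)\le1$. The $n$-balls of a graph in $\mathcal G$ are its components, so Theorem \ref{separator} is an upper bound on $f(n)$.

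We will use the exclusion of $H$ only through the next lemma.

\begin{lemma}\label{model}
No graph in $\mathcal G$ contains non-empty connected sets $A_1,\dots,A_h$ and $C_{ij}$, one for each pair $ij$, such that
\begin{enumerate}[label=(\alph*)]
\item the sets $A_i$ are pairwise anticomplete;
\item the sets $C_{ij}$ are pairwise anticomplete; and
\item $C_{ij}$ touches $A_i$ and $A_j$, and is anticomplete to $A_l$ for all $l\notin\{i,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose such sets exist. For each edge $ij$ of $H$ with $i<j$, take a shortest path from $A_i$ to $A_j$ within $A_i\cup C_{ij}\cup A_j$. Its interior is a non-empty subset of $C_{ij}\setminus(A_i\cup A_j)$. Add all these interiors to the respective sets $A_i$. The enlarged sets are connected and disjoint, and the $i$th and $j$th are joined by an edge exactly when $ij\in E(H)$. Hence $H$ is an induced minor.
\end{proof}

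We will describe long paths by a few of their vertices.

\begin{definition}
An \emph{$(s,k)$-chain} in $D$ is a sequence $(w_0,\dots,w_k)$ of vertices of $D$, called its \emph{terms}, such that $d_D(w_{i-1},w_i)\le s$ for all $1\le i\le k$.
\end{definition}

A walk of length at most $sk$ yields an $(s,k)$-chain with the same ends whose terms lie on the walk. If $\Omega$ is a set of $(s,k)$-chains in a graph of $\mathcal G$, then $|\Omega|\le n^{k+1}$, and so
\begin{equation}\label{range}
0\le\ln(1+|\Omega|)\le(k+1)\lambda.
\end{equation}
If $\Omega$ is non-empty and $\Omega'\subseteq\Omega$ omits at least a fraction $p$ of it, then $1+|\Omega'|\le(1-p/2)(1+|\Omega|)$, and so
\begin{equation}\label{drop}
\ln(1+|\Omega'|)\le\ln(1+|\Omega|)-p/2.
\end{equation}

\section{Finding barriers}\label{sec:finding}

In this section and the next we fix $G\in\mathcal G$, a probability measure $\mu$ on $V(G)$ and an integer $\Delta\ge1$. All graphs considered are induced subgraphs of $G$. The measure is not renormalised when vertices are deleted.

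\begin{definition}
A \emph{heavy ball} of $D$ is a $\Delta$-ball of $D$ of measure greater than $1/2$. A set $Z\subseteq V(G)$ is a \emph{barrier} for $D$ if $D-Z$ has no heavy ball.
\end{definition}

Our goal is a small blockade for whose residual graph the empty set is a barrier.

\begin{lemma}\label{basic}
Let $Z$ be a barrier for $D$, and let $F$ be an induced subgraph of $D$. Then every superset of $Z$ is a barrier for $F$, and every heavy ball of $F$ meets $Z$.
\end{lemma}

\begin{proof}
If $Z\subseteq Z'$, then every $\Delta$-ball of $F-Z'$ lies in a $\Delta$-ball of $D-Z$. A ball $B_F(x,\Delta)$ contains a geodesic from $x$ to each of its vertices, so if it misses $Z$ then it lies in $B_{D-Z}(x,\Delta)$.
\end{proof}

We first show that barriers made of small balls exist.

\begin{lemma}\label{cover}
For every induced subgraph $D$ of $G$ and every integer $1\le r\le\Delta$, there is a set $X\subseteq V(D)$ of size $O(\lambda\Delta^2/r^2)$ such that $B_D(X,r)$ is a barrier for $D$. Moreover, $f(\Delta)=O(\lambda\Delta^2)$.
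\end{lemma}

\begin{proof}
Let $s$ be the largest odd integer not exceeding $r$, and let $k=\lceil2\Delta/s\rceil=O(\Delta/r)$. For an induced subgraph $F$ of $D$, let $\Omega_F(u,v)$ be the set of $(s,k)$-chains from $u$ to $v$ in $F$, and put
\[\Phi(F)=\sum_{u,v\in V(F)}\mu(u)\mu(v)\ln\bigl(1+|\Omega_F(u,v)|\bigr).\]
By \eqref{range}, $0\le\Phi(F)\le(k+1)\lambda$. We will show that if $F$ has a heavy ball, then deleting some $r$-ball of $F$ decreases $\Phi$ by at least $1/(72m^2(k+1))$. Starting from $D$, we then reach a graph with no heavy ball after $O(\lambda k^2)$ deletions, and the centres of the deleted balls form the required set $X$. When $r=1$, these centres, viewed as one-vertex paths, form a blockade. This gives the second statement.

Let $S$ be a heavy ball of $F$, and let $\nu$ be $\mu$ conditioned on $S$. For $u,v\in S$ we have $d_F(u,v)\le2\Delta$, so $\Omega_F(u,v)$ is non-empty. Define a \emph{random chain} by drawing $u$ and $v$ independently from $\nu$, and then drawing a uniform element of $\Omega_F(u,v)$. The \emph{trace} of a chain is the union of some fixed geodesics of $F$ joining its consecutive terms. Let $p$ be the probability that the traces of two independent random chains touch.

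We claim that $p\ge1/(9m^2)$. Draw vertices $x_i$ and $y_{i,j}$ independently from $\nu$, for all distinct $i,j\in\{1,\dots,h\}$. Given these, draw independently a uniform chain from $x_i$ to $y_{i,j}$ whenever $i\ne j$, and a uniform chain from $y_{i,j}$ to $y_{j,i}$ whenever $i<j$. This gives $3m$ chains. Any two of them whose ends are four different random variables are independent random chains. If $p<1/(9m^2)$, there is therefore an outcome in which no two such chains have touching traces. Let $A_i$ be the union of the traces of the chains drawn from $x_i$, and let $C_{ij}$ be the trace of the chain from $y_{i,j}$ to $y_{j,i}$. These sets contradict Lemma \ref{model}, which proves the claim.

Every vertex of a trace is within distance $(s-1)/2$ of a term. Hence two chains with touching traces have terms at distance at most $s\le r$ in $F$. By averaging over the first chain and its $k+1$ terms, there is a vertex $x$ such that a random chain has a term in $B_F(x,r)$ with probability at least $p/(k+1)$. Deleting this ball destroys all such chains and creates no new ones. By \eqref{drop}, it decreases $\Phi$ by at least
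\[\mu(S)^2\cdot\frac{p}{2(k+1)}\ge\frac1{72m^2(k+1)}.\qedhere\]
\end{proof}

Next we trade all but a bounded number of these balls for geodesics.

\begin{lemma}\label{compress}
Let $F$ be an induced subgraph of $D$. Let $N\ge1$ and $r$ be integers with $4N\le r\le\Delta$, and let $X\subseteq V(D)$ have size at most $N$. Suppose that $B_D(X,r)$ is a barrier for $F$. Then there are a blockade of $F$ with $O(N^2\Delta/r)$ paths and a set $Y\subseteq X$ with $|Y|<h$ such that $B_D(Y,7r)$ is a barrier for the residual graph.
\end{lemma}

\begin{proof}
Let $s=\lfloor r/N\rfloor-1\ge r/(2N)$ and $k=\lceil4\Delta/s\rceil$. Put $r_t=r+t(s+1)$, so that $r_t\le2r$ for $t\le N$. We proceed in steps. After $t$ steps we will have a set $X_t\subseteq X$ of size $|X|-t$ and a blockade of $F$ with at most $tmk$ paths, such that $B_D(X_t,r_t)$ is a barrier for the residual graph. We start with $X_0=X$ and the empty blockade.

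Let $Y$ be a maximal subset of $X_t$ whose vertices are pairwise at distance more than $5r$ in $D$. Then $B_D(X_t,r_t)\subseteq B_D(Y,7r)$, so if $|Y|<h$ we are done. Otherwise, choose distinct $x_1,\dots,x_h\in Y$ and put
\[A_i=B_D(x_i,r_t),\qquad Z_i=B_D(X_t\setminus\{x_i\},r_{t+1}).\]
The sets $A_i$ are connected and pairwise anticomplete.

We consider the pairs $ij$ one at a time. Let $F'$ be the current residual graph. If $Z_i$ or $Z_j$ is a barrier for $F'$, we obtain $X_{t+1}$ by removing $x_i$ or $x_j$, respectively, and the step ends. Otherwise, let $S_i$ and $S_j$ be heavy balls of $F'-Z_i$ and $F'-Z_j$. By Lemma \ref{basic}, $S_i$ meets $B_D(X_t,r_t)$. As it misses $Z_i$, it meets $A_i$. Likewise $S_j$ meets $A_j$. The balls $S_i$ and $S_j$ intersect, since both have measure greater than $1/2$. Hence $S_i\cup S_j$ contains a walk of length at most $4\Delta$ from $A_i$ to $A_j$. For every $l\notin\{i,j\}$, all vertices of this walk are at distance more than $r_{t+1}$ from $x_l$ in $D$.

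Take an $(s,k)$-chain along this walk and join its consecutive terms by geodesics of $F'$. Their union $C_{ij}$ is connected and meets $A_i$ and $A_j$. For $l\notin\{i,j\}$, its vertices are at distance more than $r_{t+1}-s=r_t+1$ from $x_l$ in $D$, so $C_{ij}$ is anticomplete to $A_l$. We extend the blockade by these $k$ geodesics and go on to the next pair. The sets constructed for later pairs will then be anticomplete to $C_{ij}$.

By Lemma \ref{model}, we cannot construct $C_{ij}$ for all pairs. So the step ends, after at most $mk$ paths have been added. There are at most $N$ steps, and $Nmk=O(N^2\Delta/r)$.
\end{proof}

\section{Removing barriers}\label{sec:removing}

The previous section gives no control over where the balls of a barrier lie. The next lemma will let us place a new barrier close to old ones. It differs from Lemma \ref{compress} in that the paths between two given balls may run through the other balls. Accordingly, the branch sets of the model will not be whole balls, but will be grown from a few geodesics inside them.

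\begin{lemma}\label{localise}
Let $1\le s\le\Delta$ and $R\ge0$ be integers, and let $r=3(m+1)s$. Consider a blockade of $G$ with residual graph $D$. For $1\le i\le h$, let $D_i$ be one of its stages, let $x_i\in V(D_i)$, and put
\[B_i=B_{D_i}(x_i,R),\qquad U_i=B_{D_i}(x_i,R+r).\]
Suppose that $U_1,\dots,U_h$ are pairwise anticomplete, and let $U$ be their union. Then there are an extension of the blockade by $(\lambda\Delta/s)^{O(1)}$ paths, with residual graph $F$, and a set $X\subseteq U\cap V(D)$ of size $(\lambda\Delta/s)^{O(1)}$, such that for some pair $ij$ the graph $F-B_D(X,r)$ has no path of length at most $2\Delta$ from $B_i$ to $B_j$.
\end{lemma}

\begin{proof}
Let $k=\lceil2\Delta/s\rceil$, $\delta=1/(4m^2)$ and $t=m(2s+1)$. Note that $t+2s+1\le r$. We start with $F=D$ and $X=\emptyset$, and allow two kinds of moves:
\begin{enumerate}[label=(M\arabic*)]
\item add to $X$ a vertex of $U\cap V(F)$;
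\item extend the blockade by at most $m(k+2)$ paths, and let $F$ be the new residual graph.
\end{enumerate}
For a pair $e=ij$ with $i<j$, let $\Omega_e$ be the set of $(s,k)$-chains in $F$ which start in $B_i$, end in $B_j$ and have no term in $B_D(X,r)$. Moves can only shrink these sets, and we are done once one of them is empty. Call a move \emph{useful} if it removes at least a fraction $\delta$ of some $\Omega_e$. By \eqref{range} and \eqref{drop}, at most $2m(k+1)\lambda/\delta$ useful moves can be made before some $\Omega_e$ is empty. It thus suffices to show that a useful move exists whenever all $\Omega_e$ are non-empty.

Suppose there is none. For each pair $e$, draw $\omega_e\in\Omega_e$ uniformly and independently. We will use these chains to contradict Lemma \ref{model}.

\smallskip\noindent\emph{Legs and tips.}
Let $e=ij$ with $i<j$, and write $\omega_e=(w_0,\dots,w_k)$. The following objects are chosen by a fixed rule, so that they depend only on $\omega_e$. The \emph{legs} of $e$ are a geodesic $L_{e,i}$ of $D_i$ from $x_i$ to $w_0$ and a geodesic $L_{e,j}$ of $D_j$ from $x_j$ to $w_k$. For $l\in\{i,j\}$, put $K_{e,l}=N[L_{e,l}]\cap V(F)$, and put $K_e=K_{e,i}\cup K_{e,j}$. Since $F$ is an induced subgraph of $D_l$ and $1+t+s\le r$, we have
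\begin{equation}\label{inside}
B_F(K_{e,l},t+s)\subseteq U_l.
\end{equation}

Call a term \emph{$l$-near} if it lies in $B_F(K_{e,l},t)$. Then $w_0$ is $i$-near and $w_k$ is $j$-near. By \eqref{inside}, an $i$-near term is not $j$-near, and neither is the term following it. Let $w_b$ be the first $j$-near term, and let $w_a$ be the last $i$-near term before it. Then $a+1<b$, and
\begin{equation}\label{far}
\text{each of }w_{a+1},\dots,w_{b-1}\text{ is at distance more than }t\text{ from }K_e\text{ in }F.
\end{equation}
The \emph{tips} of $e$ are $z_{e,i}=w_{a+1}$ and $z_{e,j}=w_b$. For $l\in\{i,j\}$, let $T_{e,l}$ be a path of $F$ of length at most $t+s$ from $z_{e,l}$ to $K_{e,l}$. By \eqref{inside}, $T_{e,l}\subseteq U_l$.

\smallskip\noindent\emph{Links.}
List the pairs as $e_1,\dots,e_m$, and fix a linear order on $V(G)$. For a set $I$ of pairs we define graphs $F^I_0,\dots,F^I_m$. The graph $F_0^I$ is obtained from $F$ by deleting the closed neighbourhoods of the legs of all pairs in $I$. Given $F^I_{p-1}$, consider consecutive terms $w,w'$ of $\omega_{e_p}$. If both lie in $F^I_{p-1}$ and are at distance at most $s$ there, their \emph{link} is the lexicographically first geodesic of $F^I_{p-1}$ from $w$ to $w'$. Otherwise they have no link. We obtain $F^I_p$ from $F^I_{p-1}$ by deleting the closed neighbourhoods of these links. Legs and links are geodesics of stages, so each $F^I_p$ can be reached from $F$ by a single move (M2).

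Let $E$ be the set of all pairs, and write $E-e$ for $E\setminus\{e\}$. We claim that, for every pair $e$ and all $0\le p\le m$,
\begin{equation}\label{local}
F^E_p\text{ and }F^{E-e}_p\text{ have the same vertices outside }B_F\bigl(K_e,p(2s+1)\bigr).
\end{equation}
This is clear for $p=0$. Suppose it holds for $p-1$. Whether a term $w$ has a link to the next term, and which path that link is, depend only on which vertices of $B_F(w,s)$ are present. So the two constructions can disagree about this link only if $w$ is within distance $(p-1)(2s+1)+s$ of $K_e$. In that case, every vertex of $F$ deleted on account of either version of the link is within distance $s+1$ of $w$. This proves \eqref{local}.

\smallskip\noindent\emph{Choosing the chains.}
Consider the following conditions.
\begin{enumerate}[label=(\roman*)]
\item For each pair $e=e_p$, the sequence $\omega_e$ is an $(s,k)$-chain in $F^{E-e}_{p-1}$.
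\item For distinct pairs $e,e'$ and each tip $z$ of $e'$, no term of $\omega_e$ lies in $B_D(z,r)$.
\end{enumerate}
The graph $F^{E-e}_{p-1}$ is determined by the chains other than $\omega_e$. As no move (M2) is useful, (i) fails for a given $e$ with probability less than $\delta$. A tip of $e'$ is determined by $\omega_{e'}$ and lies in $U\cap V(F)$. As no move (M1) is useful, (ii) fails for given $e$, $e'$ and tip with probability less than $\delta$. Since $(m+2m(m-1))\delta<1$, we can fix chains satisfying (i) and (ii).

\smallskip\noindent\emph{The model.}
Let $e=e_p$, with $a$ and $b$ as above. We have $t\ge(p-1)(2s+1)+s$. So by \eqref{far} and \eqref{local}, the graphs $F^E_{p-1}$ and $F^{E-e}_{p-1}$ have the same vertices in $B_F(w,s)$ for each $w\in\{w_{a+1},\dots,w_{b-1}\}$. By (i), each of these terms therefore has a link to the next term in $F^E_{p-1}$. Let $C_e$ be the union of these links. It is connected and contains both tips of $e$. As it lies in $F^E_{p-1}$, it is anticomplete to all legs and to $C_{e_1},\dots,C_{e_{p-1}}$.

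For $1\le l\le h$, put $A_l=\bigcup_{e\ni l}(L_{e,l}\cup T_{e,l})$. This set is connected, because each $L_{e,l}$ contains $x_l$ and touches $T_{e,l}$. It lies in $U_l$, so $A_1,\dots,A_h$ are pairwise anticomplete. If $l\in e$, then $C_e$ meets $A_l$ in $z_{e,l}$. Finally, suppose that $C_e$ touches $A_l$ with $l\notin e$. Then it touches $T_{e',l}$ for some $e'\ne e$. Hence some term of $\omega_e$ is within distance $s+1+(t+s)\le r$ of $z_{e',l}$ in $F$, and so in $D$, contrary to (ii). The sets $A_l$ and $C_e$ thus contradict Lemma \ref{model}.
\end{proof}

The inductive hypothesis will be used in the following form.

\begin{lemma}\label{spread}
Let $w$ be a non-negative weight function on $V(G)$ with total weight $W$. Let $\varepsilon>0$, and let $\rho\ge0$ be an integer. Every induced subgraph of $G$ has a blockade of at most $2\varepsilon^{-2}f(2\rho)$ paths whose residual graph has no $\rho$-ball of weight greater than $\varepsilon W$.
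\end{lemma}

\begin{proof}
Let $\Psi(F)\le W^2$ be the sum of $w(u)w(v)$ over all $(u,v)\in V(F)^2$ with $d_F(u,v)\le2\rho$. Suppose that the current residual graph $F$ has a $\rho$-ball $S$ with $w(S)>\varepsilon W$. Apply the definition of $f(2\rho)$ to $F$ and the normalised restriction of $w$ to $S$, and extend the blockade accordingly. Before the extension, all of $S\times S$ contributed to $\Psi$. Afterwards, for each remaining $u\in S$, the vertices of $S$ within distance $2\rho$ of $u$ have weight at most $w(S)/2$. So $\Psi$ decreases by at least $w(S)^2/2>\varepsilon^2W^2/2$. This can happen at most $2\varepsilon^{-2}$ times.
\end{proof}

We can now pass from one scale to the next. We construct barriers in generations. Lemma \ref{localise} keeps each generation close to the previous one, while Lemma \ref{spread} forces it to occupy fewer vertices.

\begin{proposition}\label{recursion}
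For all integers $\Delta\ge1$ and $M\ge\lambda$,
\[f(\Delta)\le O(\lambda^4)\,f(\lfloor\Delta/M\rfloor)+M^{O(1)}.\]
\end{proposition}

\begin{proof}
Put
\[s=\Bigl\lfloor\frac{\Delta}{42(m+1)(2\lambda+5)M}\Bigr\rfloor,\qquad r=3(m+1)s,\qquad R=7r,\qquad\rho=(2\lambda+5)R,\]
so that $2\rho\le\lfloor\Delta/M\rfloor$. Put also $q=h(\lambda+1)$ and $\varepsilon=1/(8hq)$. If $s\ge1$, then $\lambda\Delta/s=M^{O(1)}$. So there is an integer $N=M^{O(1)}$, not depending on $\Delta$, which bounds both the size of the set given by Lemma \ref{cover} and the total size of the sets given by $(hq)^h$ applications of Lemma \ref{localise}. If $r<4N$, then $\Delta=M^{O(1)}$ and the result follows from Lemma \ref{cover}. We therefore assume that $r\ge4N$.

We build a blockade of $G$ in $\lambda$ \emph{generations}, each consisting of $q$ \emph{rounds}. A round extends the blockade and designates one of its stages $D$, together with a set $Y\subseteq V(D)$ of fewer than $h$ \emph{centres}. Centres of different rounds are treated as different objects, and $D(y)$ denotes the stage designated along with the centre $y$. The following will hold.
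\begin{enumerate}[label=(\Alph*)]
\item The set $B_D(Y,R)$ is a barrier for the residual graph at the end of the round.
\item For $g\ge2$, each centre of generation $g$ lies in $B_{D(x)}(x,2R)$ for some centre $x$ of generation $g-1$.
\end{enumerate}
The \emph{region} of a centre $y$ of generation $g$ is $B_{D(y)}(y,\rho-2gR)$. Its radius is at least $5R$. Let $Z_g$ be the union of the regions of generation $g$, and let $Z_0=V(G)$. Later stages are induced subgraphs of earlier ones, so (B) implies that every region of generation $g$ lies in $Z_{g-1}$. We will also ensure the following.
\begin{enumerate}[label=(\Alph*),resume]
\item No vertex lies in regions from more than $\lambda$ rounds of generation $g$.
\item $|Z_g|\le|Z_{g-1}|/4$.
\end{enumerate}
Suppose that the earlier generations satisfy (A)--(D). A round of generation $g$ has three steps.

\smallskip\noindent\emph{Step 1.}
Give each $v\in Z_{g-1}$ weight $2^{a(v)}$, where $a(v)$ is the number of completed rounds of generation $g$ which have a region containing $v$. Give all other vertices weight $0$, and let $W$ be the total weight. Using Lemma \ref{spread}, extend the blockade so that its residual graph has no $\rho$-ball of weight greater than $\varepsilon W$. This residual graph is the stage $D$ designated by the round.

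\smallskip\noindent\emph{Step 2.}
We extend the blockade further and find $X\subseteq V(D)$ with $|X|\le N$ such that $B_D(X,r)$ is a barrier for the new residual graph. For $g=1$, Lemma \ref{cover} provides $X$ with no extension.

Let $g\ge2$. Call a set of $h$ centres from distinct rounds of generation $g-1$ \emph{scattered} if none of them lies in the region of an earlier one. If $x$ precedes $y$ in a scattered set, then $d_{D(x)}(x,y)>5R$ and $B_{D(y)}(y,2R)\subseteq B_{D(x)}(y,2R)$. So the balls $B_{D(x)}(x,2R)$ around the members of a scattered set are pairwise anticomplete. Since $R+r\le2R$, we may apply Lemma \ref{localise} to each of the at most $(hq)^h$ scattered sets in turn. Let $F$ be the final residual graph, and let $X$ be the union of the sets obtained. Each vertex of $X$ lies in $B_{D(x)}(x,2R)$ for some centre $x$ of generation $g-1$. Also, $B_D(X,r)$ contains all the balls deleted in the conclusions of Lemma \ref{localise}.

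Suppose that $F-B_D(X,r)$ has a heavy ball $S$. By (A) and Lemma \ref{basic}, each round of generation $g-1$ has a centre $x$ such that $S$ meets $B_{D(x)}(x,R)$. Choose one for each round. By (C), each of these $q$ centres lies in the regions of at most $\lambda$ earlier ones. Colouring them greedily with $\lambda+1$ colours shows that $h$ of them form a scattered set. Any two of the corresponding $R$-balls are joined, inside $S$, by a path of length at most $2\Delta$. This contradicts the conclusion of Lemma \ref{localise} for that set. Hence $B_D(X,r)$ is a barrier for $F$.

\smallskip\noindent\emph{Step 3.}
Lemma \ref{compress} gives a further extension and a set $Y\subseteq X$ with $|Y|<h$ satisfying (A). Since $Y\subseteq X$, (B) holds too.

\smallskip
We now verify (C) and (D) for generation $g$. Each region created in a round lies in a $\rho$-ball of $D$, and so has weight at most $\varepsilon W$. Thus the round multiplies the total weight by at most $1+h\varepsilon=1+1/(8q)$. The total weight starts at $|Z_{g-1}|$, so it is at most $2|Z_{g-1}|\le2^\lambda$ throughout the generation, including at its end. This gives (C). Each region lies in $Z_{g-1}$, where weights are at least $1$, and so has at most $2\varepsilon|Z_{g-1}|$ vertices. Therefore $|Z_g|\le2hq\varepsilon|Z_{g-1}|=|Z_{g-1}|/4$, which is (D).

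By (D), $Z_\lambda$ is empty. The last round therefore has no centres, and by (A) the final residual graph has no heavy ball. In each of the $\lambda q$ rounds, Step 1 adds at most $2\varepsilon^{-2}f(2\rho)$ paths, while Steps 2 and 3 add $M^{O(1)}$ paths. As $2\lambda q\varepsilon^{-2}=O(\lambda^4)$, and $G$ and $\mu$ were arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separator}]
Let $M=\lceil2^{\sqrt{\lambda\log\lambda}}\rceil$, which is at least $\lambda$. Starting from $\Delta=n$, we reach $\Delta=0$ after at most $\lambda/\log M+1$ applications of Proposition \ref{recursion}. Since $f(0)\le1$,
\[f(n)\le\lambda^{O(\lambda/\log M+1)}M^{O(1)}=2^{O(\sqrt{\lambda\log\lambda})}=2^{O(\sqrt{\log n\,\log\log n})}.\qedhere\]
\end{proof}

\section{A winning strategy}\label{sec:strategy}

Aigner and Fromme \cite{AF} showed that one cop can guard a geodesic. We need the known version for closed neighbourhoods, and include its short proof.

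\begin{lemma}\cite{GGJKK}\label{guard}
Let $G$ be a connected graph, let $D$ be an induced subgraph of $G$, and let $P$ be a geodesic of $D$. Suppose that the robber never leaves $D$. Then five cops can ensure that, after finitely many turns, the robber is captured whenever he ends a move in $N[P]$.
\end{lemma}

\begin{proof}
Write $P=p_0\dots p_k$, and set $p_i=p_0$ for $i<0$ and $p_i=p_k$ for $i>k$. For $v\in V(D)$, let $\varphi(v)=\min\{d_D(p_0,v),k\}$. Then $\varphi(p_i)=i$ for $0\le i\le k$, and $\varphi$ changes by at most $1$ along each edge of $D$. Say that the cops are in position $j$ if they occupy $p_{j-2},\dots,p_{j+2}$. They can change $j$ by $1$ in a single turn.

The cops walk to position $0$ and then increase $j$ until it equals the value of $\varphi$ at the robber's vertex. This must happen, as that value lies in $\{0,\dots,k\}$ and changes by at most $1$ per turn. From then on they restore the equality at each turn. If the robber now moves from $v$ to a vertex of $N[p_i]$, where $0\le i\le k$, then $|i-\varphi(v)|\le2$. So there is a cop on $p_i$, who captures him.
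\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cops play in phases. At the start of a phase, the robber is confined to a connected induced subgraph $D$ of $G$, in the sense that cops deployed earlier will capture him if he leaves it. Initially $D=G$.

Apply Theorem \ref{separator} to $D$ with the uniform measure. We obtain a blockade $P_1,\dots,P_\ell$ of $D$ with $\ell\le f(n)$ and stages $D_0,\dots,D_\ell$. Suppose that the robber has been confined to $D_{i-1}$. The path $P_i$ is a geodesic of a stage containing $D_{i-1}$, so by Lemma \ref{guard} five new cops can confine him to $D_{i-1}-N[P_i]=D_i$. Thus $5\ell$ new cops either capture the robber or confine him to a component of $D_\ell$. This component has at most $|V(D)|/2$ vertices, and the next phase is played on it.

The robber is captured within $\lambda$ phases. Hence $c(G)\le5\lambda f(n)=2^{O(\sqrt{\log n\,\log\log n})}$.
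\end{proof}

Incidence graphs of projective planes have cop number $\Omega(\sqrt n)$, by the girth bound of \cite{AF}. So Theorem \ref{main} gives a gap in the possible growth of the cop number.

\begin{corollary}
Let $\mathcal C$ be a class of graphs closed under taking induced minors. Either $\mathcal C$ contains all graphs, and so contains arbitrarily large connected $n$-vertex graphs with cop number $\Omega(\sqrt n)$, or the connected $n$-vertex graphs in $\mathcal C$ have cop number $n^{o(1)}$.
\end{corollary}

\section{Further directions}

We end with three questions suggested by the proof.

\begin{enumerate}
\item Can the number of paths in Theorem \ref{separator} be bounded in terms of $H$ alone, as it can for minor-free graphs \cite{AG}? Even a polylogarithmic bound would be of interest. Our main loss comes from using the smaller scale $O(\lambda^4)$ times in Proposition \ref{recursion}.
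\item Is the ordinary cop number bounded on connected $H$-induced-minor-free graphs? This would imply Conjecture \ref{conj}, Theorem \ref{andreae} and the positive half of Theorem \ref{jkt}. A positive answer to the first question would give only $c(G)=O(\log n)$ by our strategy, since our cops never abandon a path.
\item Can a blockade as in Theorem \ref{separator} be found in polynomial time for fixed $H$? Path separators are a basic tool for approximating distances in minor-free graphs \cite{AG}, and blockades may play a similar role for induced minors.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AG} I.~Abraham and C.~Gavoille. Object location using path separators. In \emph{Proceedings of the 25th ACM Symposium on Principles of Distributed Computing}, pages 188--197, 2006.

\bibitem{AF} M.~Aigner and M.~Fromme. A game of cops and robbers. \emph{Discrete Appl. Math.}, 8:1--12, 1984.

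\bibitem{Andreae} T.~Andreae. On a pursuit game played on graphs for which a minor is excluded. \emph{J. Combin. Theory Ser. B}, 41:37--47, 1986.

\bibitem{BLPP} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk. Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318, 2026.

\bibitem{CNST} M.~Chudnovsky, S.~Norin, P.~Seymour, and J.~Turcotte. Cops and robbers on $P_5$-free graphs. arXiv:2301.13175, 2023.

\bibitem{Clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42:488--499, 1995.

\bibitem{DG} S.~Das and H.~Gahlawat. On the cop number of string graphs. arXiv:2408.11002, 2024.

\bibitem{Erde} J.~Erde. A proof of the weak Meyniel conjecture. arXiv:2611.36721, 2026.

\bibitem{FKLL} A.~Filtser, N.~Karol, H.~Le, and F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513, 2026.

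\bibitem{GGJKK} T.~Gaven\v{c}iak, P.~Gordinowicz, V.~Jel\'inek, P.~Klav\'ik, and J.~Kratochv\'il. Cops and robbers on intersection graphs. \emph{European J. Combin.}, 72:45--69, 2018.

\bibitem{JKT} G.~Joret, M.~Kami\'nski, and D.~O. Theis. The cops and robber game on graphs with forbidden (induced) subgraphs. \emph{Contrib. Discrete Math.}, 5:40--51, 2010.

\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. arXiv:2308.04795, 2023.

\bibitem{NW} R.~Nowakowski and P.~Winkler. Vertex-to-vertex pursuit in a graph. \emph{Discrete Math.}, 43:235--239, 1983.

\bibitem{Quilliot} A.~Quilliot. \emph{Jeux et points fixes sur les graphes}. Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{Turcotte} J.~Turcotte. Cops and robbers on $2K_2$-free graphs. \emph{Discrete Math.}, 345:112660, 2022.

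\end{thebibliography}

\end{document}
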